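\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\edn}{\gamma^{\infty}}
\newcommand{\EDN}{\textsc{Eternal-Dominating-Number}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXP}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}

\title{The eternal domination number is \EXP-hard\\ to compute and to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
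\maketitle

\begin{abstract}
In the eternal domination game, guards occupy vertices of a graph, and every attack on a vertex must be answered by moving one guard there along an edge. The eternal domination number $\edn$ is the least number of guards that can answer forever. Deciding whether $\edn(G)\le k$ was known to be $\mathsf{coNP}$-hard and to belong to \EXP, and its exact complexity was open.

We prove that this problem is \EXP-complete, even on graphs with independence number $k$ and clique covering number $k+1$. We then show that approximating $\edn$ within any constant factor is \EXP-hard. Hence, without any complexity assumption, $\edn$ has no constant-factor approximation in polynomial time. We also prove, again unconditionally, that the problem with $k$ guards requires time $n^{\Omega(k)}$.
\end{abstract}

\section{Introduction}

The \emph{eternal domination game} opposes Attacker and Defender on an undirected graph $G$. Defender starts by placing guards on distinct vertices. In each turn, Attacker names an unguarded vertex $v$, and Defender must move one guard from a neighbor of $v$ to $v$. She loses if there is no such guard. An initial placement from which she can play forever is an \emph{eternal dominating set}, and the minimum size of such a set is the \emph{eternal domination number} $\edn(G)$. This parameter was introduced by Burger et al.~\cite{burger} in 2004; we refer to~\cite{survey} for a survey.

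Write $\alpha(G)$ for the independence number of $G$ and $\theta(G)$ for its clique covering number. The two basic estimates are
\[
\alpha(G)\le\edn(G)\le\theta(G)\qquad\text{and}\qquad \edn(G)\le\binom{\alpha(G)+1}{2},
\]
proved in~\cite{burger} and~\cite{km} respectively. The second one is tight~\cite{gk}. Much of the literature asks when $\edn$ is equal to $\alpha$ or to $\theta$, see~\cite{survey,mmv}. The corresponding algorithmic question is the following.

\medskip
\noindent\fbox{\begin{minipage}{0.95\textwidth}
\EDN\\[2pt]
\textbf{Input:} An undirected graph $G$ and a positive integer $k$.\\
\textbf{Question:} Is $\edn(G)\le k$?
\end{minipage}}
\medskip

This problem is in \EXP, since one can solve the game on the set of all placements, and it is $\mathsf{coNP}$-hard~\cite{bjk}. Its exact complexity is stated as open by MacGillivray, Mynhardt and Virgile~\cite{mmv} and by Bagan, Bousquet, Oijid and Pierron~\cite{bbop}. The latter paper, which is our starting point, studies the problem \textsc{Fast-Strategy}: can Attacker beat a given placement within $t$ turns? It shows that this problem is $\mathsf{PSPACE}$-hard. The closest result to ours is due to Virgile~\cite{virgile}, who proved \EXP-completeness in two settings: when the initial placement is part of the input (the problem \textsc{Eternal-Dominating-Set}), and when the graph is directed.

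The original problem presents a specific difficulty. A reduction to a game usually punishes an unintended move of Attacker by letting Defender reach a permanently safe position. Here Defender chooses where to start, so a negative instance cannot contain any such position. Moreover, there are no arcs to keep the guards from moving backwards.

\paragraph{Our results and organization of the paper.}
We avoid this difficulty by never restricting Attacker's moves. Instead, we observe that a placement of $k$ guards can refer to only $O(k)$ variables of a formula, and we use formulas that are either refutable with very little memory or consistent against a much larger memory. These formulas are built in Section~\ref{sec:gap}.

In Section~\ref{sec:exact}, we prove that \EDN{} is \EXP-complete, even when $\alpha(G)=k$ and $\theta(G)=k+1$ (Theorem~\ref{thm:exact}). So neither the graphs with $\edn=\alpha$ nor those with $\edn=\theta$ can be recognized in polynomial time.

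Section~\ref{sec:approx} contains our main result (Theorem~\ref{thm:approx}): for every constant $M$, it is \EXP-hard to distinguish $\edn(G)=\alpha(G)$ from $\edn(G)>M\alpha(G)$. As $\mathsf P\ne\EXP$, this unconditionally excludes polynomial-time approximation within any constant factor.

In Section~\ref{sec:param}, we show that time $n^{\Omega(k)}$ is necessary for $k$ guards (Theorem~\ref{thm:param}). Thus the exponent in the $O(kn^{k+2})$ algorithm of~\cite{virgile} is optimal up to a constant factor. The same bound applies to \textsc{Fast-Strategy}, which was shown in~\cite{bbop} to be $\mathsf W[1]$-hard and in $\mathsf{XP}$ for this parameter.

\paragraph{Related work.}
Since $\alpha\le\edn\le\alpha^2$, the inapproximability of $\alpha$~\cite{zuckerman} already makes $\edn$ $\mathsf{NP}$-hard to approximate, even within $n^{1-\varepsilon}$. That argument only excludes efficient algorithms if $\mathsf P\neq\mathsf{NP}$, and it says nothing once $\alpha$ is known. Our instances come with a maximum independent set.

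The only hardness result we use is the one for existential pebble games, due to Kolaitis and Panttaja~\cite{kp} and Berkholz~\cite{berkholz}. Several ideas come from elsewhere. The memory game below is the game of Atserias and Dalmau~\cite{ad} for resolution width, whose exact version is \EXP-complete~\cite{narrow}. Our formulas describe a strategy by blocks and pointers, in the spirit of those of Atserias and M\"uller~\cite{am}. The graph of Section~\ref{sec:approx} is a variant of the long-code constructions used for promise constraint satisfaction~\cite{bbko}. Lemma~\ref{lem:average} is inspired by the lower bound of Goldwasser and Klostermeyer~\cite{gk} on complements of Kneser graphs. Lemma~\ref{lem:descent} is a game analogue of the combinatorial gap theorem of Barto and Kozik~\cite{bk}, and shares with it an induction on the number of candidate answers.

\section{Preliminaries}\label{sec:prelim}

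We write $[n]=\{1,\dots,n\}$. We allow Attacker to attack a guarded vertex, in which case the guard on it answers by staying there. This does not affect the outcome of the game.

\paragraph{Formulas.}
A \emph{$6$-CNF} is a conjunction $F$ of clauses, each having between one and six literals on distinct variables. An \emph{assignment} is a partial map from the variables to $\{0,1\}$. It \emph{falsifies} a clause if it is defined on all the variables of the clause and makes all its literals false. It is \emph{admissible} if it falsifies no clause of $F$. Restrictions of admissible assignments are admissible.

The \emph{memory game} on $F$ with memory $w$ is played by Spoiler and Duplicator. Its state is an assignment, initially empty. In each round, Spoiler forgets any variables he wishes, leaving at most $w-1$. He then asks a variable that has no value, and Duplicator gives it one. Spoiler wins as soon as a clause is falsified. If he has a winning strategy, $F$ is \emph{$w$-refutable}.

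We call $F$ \emph{$K$-consistent} if there is a nonempty family $\cH$ of admissible assignments, closed under restriction, in which every assignment with fewer than $K$ variables can be extended to any further variable.

\paragraph{Local functions.}
A \emph{local function} $f$ consists of a set $U$ of variables, called its \emph{scope}, and a map defined on $\{0,1\}^U$. For an assignment $\sigma$ whose domain contains $U$, we write $f(\sigma)$ for $f(\sigma|_U)$. Two local functions $f,g$ \emph{meet} if $f(\sigma)=g(\sigma)$ for some admissible $\sigma$ defined on both scopes. The next lemma provides Defender's strategy in both of our reductions.

\begin{lemma}\label{lem:defender}
Let each vertex $v$ of a graph $G$ be labeled by a local function $f_v$ with scope of size at most $\ell$ and values in a fixed set of $k$ colors. Assume that distinct vertices whose labels meet are adjacent, and that each color, seen as a function with empty scope, labels some vertex. If $F$ is $\ell(k+1)$-consistent, then these $k$ vertices form an eternal dominating set.
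\end{lemma}

\begin{proof}
Let $\cH$ witness consistency, and name the guards after the colors. Defender maintains an assignment $\sigma\in\cH$ whose domain is the union of the scopes of the guarded vertices, such that each guard $c$ is on a vertex $u$ with $f_u(\sigma)=c$. Initially $\sigma$ is empty.

When an unguarded vertex $v$ is attacked, she extends $\sigma$ to the scope of $f_v$. This involves at most $\ell(k+1)$ variables in total, so the extension $\sigma'$ can be chosen in $\cH$. Let $c=f_v(\sigma')$ and let $u$ be the vertex of guard $c$. As $f_u(\sigma')=f_v(\sigma')$, the vertices $u$ and $v$ are adjacent. She moves guard $c$ to $v$ and restricts $\sigma'$ to restore the invariant.
\end{proof}

\paragraph{The existential pebble game.}
Let $\bA,\bB$ be nonempty digraphs and $p\ge3$. A \emph{position} is a $p$-tuple of pairs $(a_i,b_i)\in V(\bA)\times V(\bB)$. It is \emph{legal} if $a_i\mapsto b_i$ is a partial homomorphism, that is, a well-defined map preserving the arcs between the $a_i$. This can be checked on two pairs at a time. A \emph{challenge} is a pair $\mu=(j,a)\in[p]\times V(\bA)$. A \emph{reply} to $\mu$ at a position $z$ is a position obtained by replacing the $j$-th pair of $z$ by a pair with first entry $a$.

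In the \emph{existential $p$-pebble game}, Spoiler chooses $a_1,\dots,a_p$ and Duplicator chooses $b_1,\dots,b_p$. Then Spoiler keeps issuing challenges, to which Duplicator replies. Spoiler wins if an illegal position occurs. If he has a winning strategy, then he has one from every position, as he can set up his opening with $p$ challenges. Otherwise, the positions allowed by a winning strategy of Duplicator form a nonempty \emph{closed} set: a set of legal positions containing a reply to every challenge at each of its members.

\begin{theorem}[\cite{kp,berkholz}]\label{thm:pebble}
Given digraphs $\bA,\bB$ and $p$ in unary, deciding the winner of the existential $p$-pebble game is \EXP-complete. For each fixed $p\ge15$, no deterministic multi-tape Turing machine decides the winner on inputs of size $n$ in time $O(n^{(p-3)/12})$.
\end{theorem}

Both statements follow, for digraphs, from Theorem~1 and Lemma~5 of~\cite{berkholz}.

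\section{A gap for the memory game}\label{sec:gap}

In this section we build the formulas used by our reductions. The essential point is that the memory $4p+2$ below does not depend on $K$.

\begin{theorem}\label{thm:gap}
Given $\bA,\bB$, and integers $p\ge3$ and $K\ge2$ in unary, one can construct in polynomial time a $6$-CNF $F$ with the following properties.
\begin{enumerate}
\item[(i)] $F$ is unsatisfiable, but every set of at most $K$ variables is the domain of an admissible assignment.
\item[(ii)] If Spoiler wins the existential $p$-pebble game on $(\bA,\bB)$, then $F$ is $(4p+2)$-refutable.
\item[(iii)] If Duplicator wins it, then $F$ is $K$-consistent.
\end{enumerate}
\end{theorem}

\paragraph{The construction.}
Add an isolated vertex to $\bA$. This does not change the winner, and it ensures that a legal position $z^\circ$ exists. We first describe a system of constraints on \emph{unknowns} with finite domains. There are $2K$ \emph{blocks}. Block $t\in[2K]$ owns the unknowns $z_{t,1},\dots,z_{t,p}$ with values in $V(\bA)\times V(\bB)$ and, for every challenge $\mu$, a \emph{pointer} $\pi_{t,\mu}$ with values in $[2K]\setminus\{t\}$. There are also unknowns $y_1,\dots,y_{K+1}$ with values in $[K]$. The constraints are as follows.
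\begin{itemize}
\item[(C1)] For every $t$ and $i<j$, the pairs $z_{t,i}$ and $z_{t,j}$ form a partial homomorphism.
\item[(C2)] For $t\ne t'$, $\mu=(j,a)$ and $i\in[p]$, there is a constraint on $\pi_{t,\mu},z_{t,i},z_{t',i}$. If $i\neq j$, it says that $\pi_{t,\mu}=t'$ implies $z_{t',i}=z_{t,i}$. If $i=j$, it says that $\pi_{t,\mu}=t'$ implies that $z_{t',i}$ has first entry $a$.
\item[(C3)] For $i<j$, we have $y_i\ne y_j$.
\end{itemize}

Number the values of each unknown $u$ from $1$ to $n_u$. The formula $F$ has variables $x_{u,a}$ for $a\in[n_u+1]$, whose intended meaning is $u\ge a$. It has the unit clauses $x_{u,1}$ and $\neg x_{u,n_u+1}$. For each constraint and each tuple of values $(a_u)$ violating it, it has the clause
\[
\bigvee_u\,(\neg x_{u,a_u}\vee x_{u,a_u+1}),
\]
where $u$ ranges over the at most three unknowns of the constraint.

A valuation of some of the unknowns is \emph{valid} if it satisfies each constraint all of whose unknowns have a value. Through the intended meaning, a valid valuation is encoded by an admissible assignment of the variables of these unknowns.

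\begin{proof}[Proof of Theorem~\ref{thm:gap}]
(i) In a satisfying assignment, each $y_i$ would have a value $a$ with $x_{y_i,a}$ true and $x_{y_i,a+1}$ false. By (C3), this would give $K+1$ distinct elements of $[K]$.

Now take at most $K$ variables, and let $U$ be the set of their unknowns. Some block $t^*$ owns no unknown of $U$. Give the value $t^*$ to the pointers in $U$, the value $z^\circ_i$ to each $z_{t,i}\in U$, and distinct values to the $y_i\in U$. A constraint (C2) with $t'=t^*$ involves an unknown outside $U$, and for $t'\ne t^*$ its premise does not hold. So the valuation is valid.

(ii) Spoiler can \emph{read} an unknown $u$ with two units of memory. He asks $x_{u,1},x_{u,2},\dots$, keeping only the last two answers, until one is false. Unless a unit clause is falsified, he then holds $x_{u,a}=1$ and $x_{u,a+1}=0$ for some $a\in[n_u]$, which he takes as the value of $u$. He wins if the values he holds violate a constraint.

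He first reads $z_{1,1},\dots,z_{1,p}$. Suppose he holds a position $z$ read in block $t$. If $z$ is illegal, he has won by (C1). Otherwise, let $\mu$ be the challenge given by his winning strategy in the pebble game. He reads $\pi_{t,\mu}$, obtaining a block $t'$, and then the position $z'$ of block $t'$. By (C2), either he has won or $z'$ is a reply to $\mu$ at $z$. He then forgets everything but $z'$ and continues. He eventually reaches an illegal position, and he never holds more than $2p+1$ unknowns.

(iii) Let $Z$ be a nonempty closed set. A valuation $\nu$ of a set $U$ of unknowns \emph{touches} a block if the block owns an unknown of $U$ or is the value of a pointer in $U$. Call $\nu$ \emph{good} if the $y_i\in U$ have distinct values and there is a map $\lambda$ from the touched blocks to $Z$ such that
\begin{itemize}
\item $\nu(z_{t,i})=\lambda(t)_i$ for all $z_{t,i}\in U$, and
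\item $\lambda(\nu(\pi_{t,\mu}))$ is a reply to $\mu$ at $\lambda(t)$ for all $\pi_{t,\mu}\in U$.
\end{itemize}
Good valuations are valid, and their restrictions are good.

Suppose $|U|<K$, so that at most $2K-2$ blocks are touched. We extend $\nu$ to any new unknown. An unknown $y_i$ gets an unused value. For an unknown of block $t$, we first choose $\lambda(t)\in Z$ arbitrarily if $t$ is untouched. Then $z_{t,i}$ gets the value $\lambda(t)_i$. A pointer $\pi_{t,\mu}$ gets as value an untouched block $t'\ne t$, and we let $\lambda(t')\in Z$ be a reply to $\mu$ at $\lambda(t)$. In every case the extension is good. Therefore the restrictions of the encodings of good valuations witness that $F$ is $K$-consistent.
\end{proof}

\section{Exact computation}\label{sec:exact}

We can now determine the complexity of \EDN.

\begin{theorem}\label{thm:exact}
\EDN{} is \EXP-complete, even on instances $(G,k)$ with $\alpha(G)=k$ and $\theta(G)=k+1$.
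\end{theorem}

\paragraph{The reduction.}
Given $(\bA,\bB,p)$, let $w=4p+2$ and $k=2w$, and let $F$ be the formula of Theorem~\ref{thm:gap} for $K=6(k+1)$. We build $G$ as follows (see Figure~\ref{fig:registers}).
\begin{itemize}
\item For each $j\in[w]$, \emph{register} $j$ consists of two vertices $r_{j,0},r_{j,1}$ and a vertex $q_{j,x}$ for each variable $x$. All pairs in a register are adjacent except $r_{j,0}r_{j,1}$. There is no edge between distinct registers.
\item For each clause $C$ and each injection $\iota$ from its variables to $[w]$, there is a \emph{checker} $v_{C,\iota}$. For each variable $x$ of $C$, let $b_x$ be the value making its literal in $C$ false. We join $v_{C,\iota}$ to all the vertices of register $\iota(x)$ except $q_{\iota(x),x}$ and $r_{\iota(x),1-b_x}$. It has no neighbor in the registers outside the image of $\iota$.
\item The checkers form a clique.
\end{itemize}
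There are at most $w^6$ checkers per clause, so the construction takes polynomial time. Let $I$ be the independent set formed by the $k$ vertices $r_{j,b}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,thick,inner sep=3pt},g/.style={v,fill=gray!50}]
\node[g,label=above:$q_{1,x}$] (a) at (0,1.2) {};
\node[v,label=above:$q_{1,y}$] (b) at (1.5,1.2) {};
\node[g,label=below:$r_{1,1}$] (c) at (0,0) {};
\node[v,label=below:$r_{1,0}$] (d) at (1.5,0) {};
\node[v,label=above:$v_{C,\iota}$] (m) at (3.5,0.6) {};
\node[v,label=above:$q_{2,x}$] (e) at (5.5,1.2) {};
\node[g,label=above:$q_{2,y}$] (f) at (7,1.2) {};
\node[v,label=below:$r_{2,1}$] (h) at (5.5,0) {};
\node[g,label=below:$r_{2,0}$] (i) at (7,0) {};
\draw (a)--(b) (a)--(c) (a)--(d) (b)--(c) (b)--(d)
      (e)--(f) (e)--(h) (e)--(i) (f)--(h) (f)--(i)
      (m)--(b) (m)--(d) (m)--(e) (m)--(h);
\end{tikzpicture}
\caption{Two registers and a checker of $C=x\vee\neg y$. The guards, in gray, store $x=0$ and $y=1$, and leave the checker undominated.}
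\label{fig:registers}
\end{figure}

\begin{lemma}\label{lem:alphatheta}
We have $\alpha(G)=k$ and $\theta(G)=k+1$.
\end{lemma}

\begin{proof}
An independent set contains at most one checker. It contains at most two vertices of register $j$, with equality only for $r_{j,0}$ and $r_{j,1}$. Every checker has a neighbor in $I$, so $\alpha(G)=k$. Two cliques per register and one for the checkers give $\theta(G)\le k+1$.

Suppose that $k$ cliques partition $V(G)$. Each contains exactly one vertex of $I$, so $q_{j,x}$ lies in the clique of $r_{j,\sigma_j(x)}$ for some $\sigma_j(x)\in\{0,1\}$. Let $\sigma(x)$ be a most frequent value among $\sigma_1(x),\dots,\sigma_w(x)$. It occurs at least six times, since $w\ge14$. As $F$ is unsatisfiable, $\sigma$ falsifies a clause $C$. Choose greedily an injection $\iota$ with $\sigma_{\iota(x)}(x)=\sigma(x)=b_x$ for all variables $x$ of $C$. The clique of $v_{C,\iota}$ contains some $r_{\iota(x),b_x}$, hence also $q_{\iota(x),x}$. This vertex is not adjacent to $v_{C,\iota}$, a contradiction.
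\end{proof}

\begin{lemma}\label{lem:exactatt}
If $F$ is $w$-refutable, then $\edn(G)>k$.
\end{lemma}

\begin{proof}
Against $k$ guards, Attacker first attacks all the vertices of $I$, which brings the guards exactly onto $I$. He then follows Spoiler's strategy, storing each variable in memory in its own register. He attacks no checker before his last move, so each register keeps its two guards.

To ask $x$, he picks a register $j$ that stores no variable currently in memory. He attacks $r_{j,0}$ and $r_{j,1}$, which puts its two guards there, and then $q_{j,x}$. If Defender moves the guard from $r_{j,b}$, he takes $b$ as Duplicator's answer. The guards of the register are now on $q_{j,x}$ and $r_{j,1-b}$. Eventually the memory falsifies a clause $C$. If $\iota$ maps the variables of $C$ to their registers, then $v_{C,\iota}$ has no guarded neighbor, and he attacks it.
\end{proof}

\begin{lemma}\label{lem:exactdef}
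If $F$ is $K$-consistent, then $I$ is an eternal dominating set of $G$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:defender} with $\ell=6$ and colors $[w]\times\{0,1\}$. Label $r_{j,b}$ by the constant $(j,b)$, and $q_{j,x}$ by $\sigma\mapsto(j,\sigma(x))$. The label of $v_{C,\iota}$ has the variables of $C$ as scope. It maps $\sigma$ to $(\iota(x),b_x)$, where $x$ is the first variable of $C$ with $\sigma(x)\ne b_x$. Such a variable exists if $\sigma$ is admissible; otherwise the value is arbitrary.

Consider two distinct vertices whose labels agree on an admissible $\sigma$. If both are checkers, they are adjacent. If neither is, they lie in the same register and are not both in $I$, so they are adjacent. Otherwise one is a checker $v_{C,\iota}$ of color $(\iota(x),b_x)$, where $\sigma(x)=1-b_x$, and the other lies in register $\iota(x)$. The two non-neighbors of the checker in this register both have color $(\iota(x),1-b_x)$ under $\sigma$. So our two vertices are again adjacent.
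\end{proof}

Theorem~\ref{thm:exact} follows from these three lemmas and Theorems~\ref{thm:pebble} and~\ref{thm:gap}. As \EXP{} is closed under complement, we also get the following.

\begin{corollary}\label{cor:recognition}
Deciding whether $\edn(G)=\alpha(G)$ and deciding whether $\edn(G)=\theta(G)$ are both \EXP-complete.
\end{corollary}

\section{Approximation}\label{sec:approx}

This section is devoted to our main result.

\begin{theorem}\label{thm:approx}
Let $M\ge1$ be a fixed integer. Given a graph $G$ and a maximum independent set of $G$, of size $k$, it is \EXP-hard to distinguish $\edn(G)=k$ from $\edn(G)>Mk$.
\end{theorem}

\begin{corollary}
No polynomial-time algorithm approximates $\edn$ within a constant factor.
\end{corollary}

In the graph of Section~\ref{sec:exact}, one extra guard protects all the checkers. We now use the graph that contains every vertex allowed by Lemma~\ref{lem:defender}, and only the edges it requires. Let $G_{\ell,k}(F)$ have as vertices all the local functions with values in $[k]$ and scope of size at most $\ell$, two distinct functions being adjacent if and only if they meet.

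Attacker's aim is to make Defender waste guards: he wants a large set of guards that occupies few colors under \emph{every} admissible assignment. We set up the game in Section~\ref{sub:request}. In Section~\ref{sub:most} he achieves his aim with some exceptions, and in Section~\ref{sub:all} he uses a refutation of $F$ to remove them. In Section~\ref{sub:end} he recycles the unoccupied colors and starts again.

\subsection{The request game}\label{sub:request}

In the \emph{request game}, Defender has infinitely many guards, all initially \emph{idle}. In each turn, Attacker \emph{requests} a local function $f$ whose values are positive integers, called colors. Defender \emph{serves} it with an idle guard or with an active guard whose position meets $f$. This guard is then \emph{active}, with \emph{position} $f$.

Attacker can start a strategy in the middle of a play, by treating every guard as idle until it serves a request of this strategy. He can also rename the colors used by a strategy. Finally, an active guard cannot serve a request whose range is disjoint from the range of its position.

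A \emph{team} is a nonempty set $S$ of active guards. Attacker \emph{keeps} $S$ by avoiding all the colors in the ranges of its positions, so that its guards serve no request. If these positions have scopes of size at most $\ell$, this costs him at most $2^\ell|S|$ colors. The \emph{scope} of $S$ is the union of the scopes of its positions. For $\sigma$ defined on this scope, $S(\sigma)$ is the set of values of these positions at $\sigma$.

A \emph{query} with $N$ outcomes is a local function $h$ with values in $[N]$. A vector $c\in[0,1]^N$ \emph{bounds $S$ along $h$} if the scope of $S$ contains that of $h$, and
\[
|S(\sigma)|\le c_{h(\sigma)}\,|S|\quad\text{for every admissible $\sigma$ defined on the scope of $S$.}
\]
If disjoint teams of equal size are bounded along $h$ by some vectors, then their union is bounded by the average of these vectors.

\begin{definition}\label{def:enf}
A downward closed set $\cP\subseteq[0,1]^N$ is \emph{enforceable} if for every $a\ge0$ there are integers $\ell,m,q$ with the following property. Let $F$ be any $w$-refutable $6$-CNF, and $h$ any query with $N$ outcomes and scope of size at most $a$. Then Attacker has a strategy that uses at most $qw$ colors and scopes of size at most $\ell$, and ends after finitely many turns with a team of at most $m$ guards bounded along $h$ by a vector of $\cP$.
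\end{definition}

Below, a \emph{constant} is a quantity independent of $F$, $w$ and $h$. It may depend on $a$ and $N$.

\begin{observation}\label{obs:repeat}
In Definition~\ref{def:enf}, we may require that the team has exactly $m$ guards and that the entries of the vector are multiples of $1/m$. Moreover, for any constant $T$, Attacker can obtain and keep $T$ disjoint such teams bounded by the same vector, using $O(w)$ colors.
\end{observation}

\begin{proof}
A vector bounding $S$ can be rounded down to multiples of $1/|S|$, and it remains in $\cP$. So the size and the vector take a constant number of values. By running his strategy a constant number of times and keeping each team, Attacker gets $T$ disjoint teams with the same size $s$ and the same vector. For $T=m!$, the union of $m!/s$ of them has size $m!$ and is bounded by this vector. This proves the first claim, with $m!$ in place of $m$. Repeating this new strategy proves the second.
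\end{proof}

\subsection{Wasting guards on most outcomes}\label{sub:most}

The two lemmas of this subsection do not use that $F$ is refutable.

\begin{lemma}\label{lem:average}
For every $\varepsilon>0$ there is $D\ge1$ such that $\{c\in[0,1]^D:\sum_i c_i\le\varepsilon D\}$ is enforceable.
\end{lemma}

\begin{proof}
Given a finite set $\Omega$ of \emph{worlds}, consider the variant of the request game in which requests are maps from $\Omega$ to colors, and two maps meet if they agree in some world. It suffices to find $\Omega$ and a strategy, with a bounded number of turns and colors, that produces a team with $\E_\omega|S(\omega)|\le\varepsilon|S|$ for uniform $\omega\in\Omega$. Indeed, identify $\Omega$ with $[D]$ and request $f\circ h$, with the scope of $h$, instead of $f$. If $f\circ h$ and $g\circ h$ meet, then $f$ and $g$ agree in some world, so the strategy applies. The resulting team is bounded along $h$ by $(|S(\omega)|/|S|)_\omega$.

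We may assume $\varepsilon=4/J$ for a positive integer $J$. Set
\[
\beta=\frac1{2J^2},\qquad \rho=\frac\beta3,\qquad \delta=\frac{\beta\rho^J}{4},
\]
and fix a multiple $n$ of $4/\beta$ with $n\ge4/(\beta^2\rho^J)$. A \emph{cell} is a pair consisting of a world and a color. A guard with position $g$ occupies the cell $(\omega,g(\omega))$ in each world $\omega$. Given a team $S$, the \emph{load} of a cell is the number of guards of $S$ occupying it. Let $\varphi(j)=\sum_{i=0}^{j-1}\rho^i$, and let $\Phi(S)$ be the average over $\omega$ of the sum of $\varphi(\text{load})$ over the cells of $\omega$. Since $\varphi(0)=0$ and $1\le\varphi(j)\le2$ for $j\ge1$,
\[
\E_\omega|S(\omega)|\le\Phi(S)\le2\,\E_\omega|S(\omega)|.
\]

We prove by induction on $r$ that there are a set $\Omega$ of size divisible by $2J^2$, an integer $m$, and a bounded strategy producing a team of exactly $m$ guards with
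\[
\Phi(S)\le\max(\varepsilon,1-r\delta)\,|S|.
\]
The lemma follows by taking $r\ge1/\delta$. For $r=0$, a single request suffices.

Assume that $\Omega$ and $m$ work for $r$, and take $\Omega^n$ as the new set of worlds. For $i=1,\dots,n$, Attacker runs the strategy on the $i$-th coordinate with new colors, and obtains a team $S_i$. Their union $S$ has $nm$ guards and satisfies the displayed inequality. If $\Phi(S)\le\varepsilon|S|$, he stops. Otherwise $\Phi(S)\le(1-r\delta)|S|$, and it suffices to decrease $\Phi$ by $\delta|S|$ without changing $|S|$.

\smallskip\noindent\emph{Choosing the targets.}
We have $\E_\omega|S(\omega)|>2|S|/J$, and each world has at most $|S|/J$ cells of load greater than $J$. Hence there is $j\in[J]$ such that a world has on average at least $|S|/J^2=2\beta|S|$ cells of load $j$.

For a guard $g\in S_i$, the load of its cell depends only on the $i$-th coordinate of the world. Choose $\beta|\Omega|$ values of this coordinate for which the load is smallest. Let $R_g$ be the corresponding set of worlds, which has probability $\beta$. Call the cells occupied by $g$ in these worlds \emph{reserved}. A \emph{target} is a cell of load $j$ that is reserved by no guard. Reserved cells and targets are fixed from now on.

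Let $X(\omega)$ be the number of targets in world $\omega$. On average a world has at most $\beta|S|$ reserved cells, so $\E X\ge\beta|S|$. The teams $S_i$ use disjoint sets of colors and different coordinates, so $X$ is a sum of $n$ independent variables with values in $[0,m]$. By Chebyshev's inequality,
\[
\Pr\bigl[X<\beta|S|/2\bigr]\le\frac{nm^2}{(\beta nm/2)^2}\le\rho^J.
\]
Call a world \emph{typical} if it has at least $\beta|S|/2$ targets. In particular, typical worlds exist.

\smallskip\noindent\emph{The requests.}
Attacker now makes $\beta|S|/4$ requests. Each will replace one position of $S$ by the requested one. We say that this \emph{touches} the cells of both positions, that is, at most two cells per world. In each typical world he requests an untouched target, which is therefore always available. In the other worlds he requests a color never used before.

If the request is served by a guard $g\in S$, then $g$ was occupying one of the requested targets. If it is served by a guard outside $S$, Attacker adds this guard to $S$ and removes from $S$ a guard $g$ occupying one of the requested targets. In both cases, the position of $g$ is replaced by the request.

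This target was untouched, so $g$ has been in $S$, at the same position, since the targets were chosen. The target is not reserved, so its world is not in $R_g$. By the choice of $R_g$, the cells of $g$ in the worlds of $R_g$ initially had load at most $j$. Reserved cells are never requested, so this is still true, even after the new position is added.

Adding the new position increases $\Phi$ by at most $\rho^j+\rho^J\le2\rho^j$, where the two terms account for the typical worlds and the others. Removing the old position then decreases $\Phi$ by at least $\beta\rho^{j-1}=3\rho^j$. So each request decreases $\Phi$ by at least $\rho^J$, for a total of at least $\delta|S|$.
\end{proof}

From now on $0<\varepsilon<1/2$ is rational. The \emph{excess} of a vector $c$ is
\[
\ex(c)=\sum_\tau\max(c_\tau-\varepsilon,0).
\]
It is a convex and nondecreasing function of $c$. We show that Attacker can bound it independently of the number of outcomes.

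\begin{lemma}\label{lem:excess}
There is $D$ such that, for every $N$, the set $\{c\in[0,1]^N:\ex(c)\le D\}$ is enforceable.
\end{lemma}

\begin{proof}
Let $D$ be given by Lemma~\ref{lem:average} for $\varepsilon/2$, and let $h$ be a query with $N$ outcomes. If $N\le D$, then one request with the scope of $h$ suffices, with $c=(1,\dots,1)$. Assume $N>D$.

For each map $\pi:[N]\to[D]$, Lemma~\ref{lem:average} and Observation~\ref{obs:repeat} give a team of $m$ guards bounded along $\pi\circ h$ by a vector $c^\pi\in\{0,\frac1m,\dots,1\}^D$ of sum at most $\varepsilon D/2$. This team is bounded along $h$ by $c^\pi\circ\pi$. We claim that, for any such family $(c^\pi)_\pi$, some rational convex combination $c=\sum_\pi\lambda_\pi\,(c^\pi\circ\pi)$ has excess at most $D$.

Let $\Delta$ be the polytope of probability vectors on $[N]$ with all entries at most $1/D$. Given $\mu\in\Delta$, distribute the elements of $[N]$ one by one among $D$ classes, always choosing a class of least $\mu$-weight. Every class ends with weight at most $2/D$. The resulting map $\pi$ thus satisfies $\langle\mu,c^\pi\circ\pi\rangle\le\varepsilon$. By the minimax theorem, some convex combination $c$ satisfies $\langle\mu,c\rangle\le\varepsilon$ for all $\mu\in\Delta$. It is enough to impose this at the vertices of $\Delta$, which gives finitely many rational linear inequalities, so $\lambda$ can be chosen rational. Fewer than $D$ entries of $c$ exceed $\varepsilon$, because the uniform distribution on any $D$ elements lies in $\Delta$. Hence $\ex(c)\le D$, as claimed.

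The number of possible families $(c^\pi)_\pi$ is constant. Fix $\lambda$ for each of them, and let $T$ be a common denominator of all these coefficients. For each $\pi$ in turn, Attacker obtains and keeps $T$ teams with the same vector $c^\pi$, by Observation~\ref{obs:repeat}. This determines a family, and hence $\lambda$. He selects $T\lambda_\pi$ of the teams for each $\pi$. Their union has $Tm$ guards and is bounded along $h$ by $c$.
\end{proof}

\subsection{Wasting guards on all outcomes}\label{sub:all}

An outcome $\tau$ for which $c_\tau$ is large can be read as a claim by Defender that $\tau$ is the true outcome. Attacker will interrogate her about each claim separately, until one of them leads to a contradiction. For a real number $L$, let
\[
\cP(N,L)=\{c\in[0,1]^N:\ \ex(c)\le L\ \text{ or }\ \max_\tau c_\tau\le2\varepsilon\},
\]
and let $\eta=\varepsilon/7$.

\begin{lemma}\label{lem:descent}
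If $\cP(2N,L)$ is enforceable, then so is $\cP(N,L-\eta)$.
\end{lemma}

\begin{proof}
Let $h$ be a query with $N$ outcomes and scope of size at most $a$. Let $\ell,m,q$ be the constants of Observation~\ref{obs:repeat} for $\cP(2N,L)$ and scope size $a+N$. Attacker simulates $N$ plays of the memory game on $F$, indexed by $\tau\in[N]$, in which Spoiler follows his winning strategy. For each play and each variable in its memory, he keeps a team of $m$ guards, the \emph{record} of this variable. He stops keeping the record when Spoiler forgets the variable. At most $Nw$ records are kept at any time, so $(q+Nm2^\ell)w$ colors are enough for what follows.

At each stage, let $x_\tau$ be the variable that Spoiler asks next in play $\tau$. Consider the query
\[
h'(\sigma)=\bigl(h(\sigma),\,\sigma(x_{h(\sigma)})\bigr)\in[N]\times\{0,1\},
\]
whose scope consists of that of $h$ and of $x_1,\dots,x_N$. While keeping his records, Attacker obtains a team $S$ of $m$ guards bounded along $h'$ by some $c'\in\cP(2N,L)$. It is bounded along $h$ by the vector $c$ with $c_\tau=\max(c'_{\tau,0},c'_{\tau,1})$. If $c\in\cP(N,L-\eta)$, he is done.

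Otherwise $\ex(c)>L-\eta$, and there are $\tau$ and $b$ with $c'_{\tau,b}=c_\tau>2\varepsilon$. Since $c'\in\cP(2N,L)$, we then have
\[
\ex(c)+\max(c'_{\tau,1-b}-\varepsilon,0)\le\ex(c')\le L.
\]
It follows that $c'_{\tau,1-b}<\varepsilon+\eta<c_\tau-6\eta$. In summary, $\ex(c)\le L$, $c_\tau>2\varepsilon$, and every admissible $\sigma$ defined on the scope of $S$ satisfies
\begin{equation}\label{eq:record}
h(\sigma)=\tau\ \text{ and }\ \sigma(x_\tau)\ne b\quad\Longrightarrow\quad|S(\sigma)|\le(c_\tau-6\eta)\,m.
\end{equation}
Attacker takes $b$ as Duplicator's answer in play $\tau$, and keeps $S$ as the record of $x_\tau$ in this play. The other plays are unchanged.

Each stage advances one play. So, unless Attacker is done earlier, the memory of some play $\tau$ eventually falsifies a clause. Let $S_1,\dots,S_t$, with $t\le6$, be the records of the variables of this clause in play $\tau$. They are disjoint, since each was obtained while the earlier ones were kept. Let $\bar c$ be the average of their vectors $c$. Then $\bar c$ bounds their union $S^*$ along $h$, and we have $\bar c_\tau>2\varepsilon$ and, by convexity, $\ex(\bar c)\le L$.

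Let $\sigma$ be admissible, defined on the scope of $S^*$, and such that $h(\sigma)=\tau$. This scope contains the variables of the clause. As $\sigma$ does not falsify the clause, it differs from at least one of the $t$ recorded answers. Applying~\eqref{eq:record} to this record gives
\[
|S^*(\sigma)|\le t\bar c_\tau m-6\eta m\le(\bar c_\tau-\eta)\,|S^*|.
\]
So we may decrease $\bar c_\tau$ by $\eta$ and still bound $S^*$. This entry stays above $\varepsilon$, so the new vector has excess at most $L-\eta$. Since $|S^*|\le6m$, this concludes the proof.
\end{proof}

\begin{corollary}\label{cor:waste}
For every integer $M\ge1$ there are integers $d,m,q$ such that the following holds for every $w$-refutable $6$-CNF. With $qw$ colors and scopes of size at most $d$, Attacker can obtain a team $S$ of exactly $m$ guards such that $|S(\sigma)|\le m/(2M)$ for every admissible $\sigma$ defined on its scope.
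\end{corollary}

\begin{proof}
Take $\varepsilon=1/(4M)$, $D$ as in Lemma~\ref{lem:excess}, and an integer $r>D/\eta$. Then $\cP(2^r,D)$ is enforceable. After $r$ applications of Lemma~\ref{lem:descent}, so is $\cP(1,D-r\eta)=[0,2\varepsilon]$. Apply Observation~\ref{obs:repeat} to the query with one outcome and empty scope.
\end{proof}

\subsection{Recycling the colors}\label{sub:end}

The colors left free by a team depend on the assignment. They are nevertheless local functions, so Attacker can use them as if they were ordinary colors.

\begin{proposition}\label{prop:many}
For every integer $M\ge1$ there are integers $\ell$ and $k^*\ge1$ such that the following holds for every $w$-refutable $6$-CNF $F$ and every $k\ge k^*w$. By requesting only vertices of $G_{\ell,k}(F)$, Attacker can make at least $Mk$ guards active.
\end{proposition}

\begin{proof}
Take $d,m,q$ from Corollary~\ref{cor:waste}. Let $P=m2^d$, $e=\lfloor m/(2M)\rfloor$ and $\kappa=m/(8P)=2^{-d-3}$. We prove by induction on $r=0,1,\dots,M/\kappa$ that there are constants $\ell_r,k_r$ such that, for all $k\ge k_rw$, Attacker can activate at least $r\kappa k$ guards with requests in $G_{\ell_r,k}(F)$. For $r=0$, take $\ell_0=d$ and $k_0=1$.

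Assume the statement for some $r<M/\kappa$. Let $k_{r+1}=\max(2q,4P,2k_r)$ and $k\ge k_{r+1}w$, and set $t=\lfloor k/(2P)\rfloor\ge k/(4P)$. Attacker successively builds teams $S_1,\dots,S_t$ and disjoint sets $B_1,\dots,B_t\subseteq[k]$ of size $P$. At step $i$, at least $k/2\ge\max(qw,P)$ colors lie outside $B_1\cup\dots\cup B_{i-1}$. He applies Corollary~\ref{cor:waste} with these colors to obtain $S_i$, and chooses among them a set $B_i$ of size $P$ containing the ranges of all the positions of $S_i$.

For $i\in[t]$ and $u\in[P-e]$, consider the following local function, with the scope of $S_i$. It maps an admissible $\sigma$ to the $u$-th smallest element of $B_i\setminus S_i(\sigma)$, and any other $\sigma$ to an arbitrary element of $B_i$. Add to these functions the colors outside $B_1\cup\dots\cup B_t$, with empty scope. We obtain a list $\chi_1,\dots,\chi_{k'}$, where $k'=k-te\ge k/2\ge k_rw$. No two functions of the list meet, and none of them meets a position of a team $S_i$.

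For a vertex $f$ of $G_{\ell_r,k'}(F)$, define
\[
\widehat f(\sigma)=\chi_{f(\sigma)}(\sigma).
\]
Its scope is the union of the scope of $f$ and the scopes of the $\chi_c$ with $c$ in the range of $f$. It has size at most $\ell_{r+1}=\ell_r+2^{\ell_r}md$, which is at least $d$. If $\widehat f$ and $\widehat g$ agree on an admissible $\sigma$, then $f(\sigma)=g(\sigma)$, so $f$ and $g$ meet. Attacker can therefore run the strategy of the induction hypothesis for $k'$ colors, requesting $\widehat f$ instead of $f$. At least $r\kappa k'$ distinct guards serve these requests. None of them belongs to a team $S_i$, since no $\widehat f$ meets a position of $S_i$. The number of active guards is thus at least
\[
tm+r\kappa(k-te)\ \ge\ r\kappa k+t(m-Me)\ \ge\ r\kappa k+\frac{tm}2\ \ge\ (r+1)\kappa k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\ell$ and $k^*$ be given by Proposition~\ref{prop:many} for $M+1$; we may assume $\ell\ge1$. Given $(\bA,\bB,p)$, set $w=4p+2$, $k=k^*w$ and $K=\ell(k+1)$. Let $F$ be the formula of Theorem~\ref{thm:gap}, and $G=G_{\ell,k}(F)$. If $F$ has $v$ variables, then $G$ has at most $(v+1)^\ell k^{2^\ell}$ vertices, and adjacency is tested by trying at most $2^{2\ell}$ assignments. As $\ell$ and $k^*$ depend only on $M$, the graph is built in polynomial time.

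The $k$ functions with empty scope form an independent set. By Theorem~\ref{thm:gap}(i), some admissible assignment is defined on the scopes of any $k+1$ given vertices. Two of them take the same value on it, and are adjacent. So this independent set is maximum. By the same property, every vertex meets itself.

If Duplicator wins the pebble game, then $F$ is $K$-consistent, and $\edn(G)=k$ by Lemma~\ref{lem:defender}.

If Spoiler wins, then $F$ is $w$-refutable. Let Defender follow a winning strategy on $G$ with $\edn(G)$ guards, and regard each guard as idle until it first answers an attack. An active guard answering an attack on $f$ stands on $f$ or on a neighbor of $f$, so its position meets $f$. Her answers are therefore legal in the request game. By Proposition~\ref{prop:many}, she has at least $(M+1)k$ guards.
\end{proof}

\section{Parameterized complexity}\label{sec:param}

The reduction of Section~\ref{sec:exact} uses only $8p+4$ guards for $p$ pebbles. This gives a lower bound for a fixed number of guards. Running times refer to deterministic multi-tape Turing machines.

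\begin{theorem}\label{thm:param}
There is $c>0$ such that, for every sufficiently large fixed $k$, no algorithm decides whether an $n$-vertex graph satisfies $\edn(G)\le k$ in time $O(n^{ck})$. The same holds for \textsc{Eternal-Dominating-Set} with $k$ guards, and for \textsc{Fast-Strategy} with $k$ guards and $t$ in binary. In particular, none of these problems is $\mathsf{FPT}$ in the number of guards.
\end{theorem}

\begin{proof}
There is an absolute constant $d$ such that, for every fixed $p$, the reduction of Section~\ref{sec:exact} runs in time $O(s^d)$ on inputs of size $s$. Given $k$, let $p=\lfloor(k-4)/8\rfloor$, and add $k-(8p+4)$ isolated vertices to $G$ and to $I$. Each of them needs its own guard. So Duplicator wins the $p$-pebble game if and only if $\edn(G)\le k$, if and only if $I$ is an eternal dominating set. A fastest winning strategy of Attacker never repeats a placement. Hence $I$ is not eternal if and only if he beats it within $t=2^{|V(G)|}$ turns.

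Let $c=1/(100d)$. An $O(n^{ck})$ algorithm for any of the three problems would solve the $p$-pebble game in time $O(s^d+s^{k/100})$. Since $(p-3)/12\ge(k-35)/96$, this contradicts Theorem~\ref{thm:pebble} when $k$ is large.
\end{proof}

\section{Conclusion}

The following table collects our results, all for undirected graphs.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Problem & Complexity\\
\hline
Is $\edn(G)\le k$? & \EXP-complete (Theorem~\ref{thm:exact})\\
\hline
Is $\edn(G)=\alpha(G)$? Is $\edn(G)=\theta(G)$? & \EXP-complete (Corollary~\ref{cor:recognition})\\
\hline
Approximating $\edn$ within any constant & \EXP-hard (Theorem~\ref{thm:approx})\\
\hline
Is $\edn(G)\le k$, for fixed $k$? & time $n^{\Theta(k)}$ (Theorem~\ref{thm:param} and~\cite{virgile})\\
\hline
\end{tabular}
\end{center}

Our scopes grow very quickly with $M$, so the proof of Theorem~\ref{thm:approx} does not give a polynomial gap. On the other hand, $\min\bigl(n,\binom{\alpha+1}{2}\bigr)$ approximates $\edn$ within $\sqrt n$ and can be computed with an $\mathsf{NP}$ oracle. We expect the threshold for \EXP-hardness to be polynomial.

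\begin{conjecture}
There is $\varepsilon>0$ such that approximating $\edn$ within $n^\varepsilon$ is \EXP-hard.
\end{conjecture}

We close with three further questions.
\begin{enumerate}
\item Is it \EXP-hard to distinguish the two extreme cases $\edn=\alpha$ and $\edn=\binom{\alpha+1}{2}$?
\item What is the complexity of \EDN{} on planar graphs, or on graphs of bounded degree? Such graphs need linearly many guards, whereas our method relies on having far fewer guards than vertices.
\item Can the constant $c$ of Theorem~\ref{thm:param} be taken arbitrarily close to $1$?
\end{enumerate}

\end{document}
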